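\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
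\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}

\begin{document}
\title{The maximal green sequences of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal green sequences of tame algebras through the cones of g-vectors and their semistable torsion pairs. We show that the finiteness theorem of Br\"ustle, Hermes, Igusa and Todorov extends neither to quivers of finite mutation type nor to tame algebras. A quiver with $20$ vertices, coming from a sphere with six holes, has maximal green sequences of unbounded length, and so does its gentle algebra. The same happens for all but finitely many topological types of surfaces with boundary. For a family of tori, we locate points outside the g-vector fan at which these sequences accumulate: a slope occurs for some member of the family if and only if it is badly approximable.
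\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Keller \cite{Ke11} introduced maximal green sequences, which are special sequences of quiver mutations, as a source of quantum dilogarithm identities. They also compute finite spectra of BPS states \cite{ACCERV13}. For an algebra, a maximal green sequence is a finite chain of torsion classes that cannot be refined, and it traces a path through the chambers of the wall-chamber structure \cite{BST19,KD20}.

Br\"ustle, Dupont and P\'erotin \cite{BDP14} began the study of the number of these sequences. They proved that it is finite for quivers of finite cluster type, for affine quivers, and for acyclic quivers with at most three vertices. Br\"ustle, Hermes, Igusa and Todorov \cite{BHIT17} then proved the Finiteness Conjecture, which gives the same conclusion for every quiver mutation equivalent to an affine one. See \cite{IZ17} for a higher version, and \cite{ApIg18,KN20} for the longest sequences in affine type.

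Beyond the affine case, the tame part of cluster theory consists of the quivers of finite mutation type, most of which come from triangulated surfaces \cite{FST08,FeST12}. Mills \cite{Mi17} determined which of them admit a maximal green sequence, and the shortest sequences are known for several surfaces \cite{GMS18}. To our knowledge, the finiteness question of \cite{BDP14} has not been decided for this class.

\begin{problem}\label{prob}
Does every quiver of finite mutation type have only finitely many maximal green sequences? Does every tame algebra?
\end{problem}

In a different direction, Asai and Iyama \cite{AsIy24} and Haerizadeh and Yassemi \cite{HY25} studied the regions outside the chambers by means of generic decompositions. Their approach rests on a translation: the direct sum relation between g-vectors is expressed by \emph{two} inclusions between torsion classes \cite[Corollary 4.5]{AsIy24}. In \cite{HY25} this is used to determine the cones of g-vectors, and in particular those of tame g-vectors. The relation $\preceq$ used below resembles \emph{one} of the two inclusions. It orients the compatibility relation of $\tau$-rigid pairs, and it allows us to assemble a maximal green sequence from a chain of overlapping cones without following any individual mutation (Proposition \ref{prop:chain}).

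Our first result answers both questions of Problem \ref{prob} in the negative.

\begin{theorem}[\ref{thm:A}]
A sphere with six boundary components and eight marked points has a triangulation whose quiver, with $20$ vertices, admits maximal green sequences of unbounded length. The same holds for the gentle algebra of this triangulation.
\end{theorem}

The second result shows that, topologically, finiteness is the exception.

\begin{theorem}[\ref{thm:B}]
Let $g\ge0$, $b\ge1$ and $p\ge0$ satisfy $g+b\ge6$. Then some marked surface of genus $g$, with $b$ boundary components and $p$ punctures, has a triangulation whose quiver admits maximal green sequences of unbounded length.
\end{theorem}

Thirdly, we ask where long sequences go. Let $\cG(\Lambda)$ be the closure of the union of all chambers visited by maximal green sequences of $\Lambda$. For each $N$ we define a gentle algebra $\Lambda_N$, coming from a torus with $N^2$ holes, and a vector $\theta_{(1,\alpha)}$ for each slope $\alpha$.

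\begin{theorem}[\ref{thm:C}]
Let $0<\alpha<1$. The vector $\theta_{(1,\alpha)}$ lies outside the g-vector fan of $\Lambda_N$. Moreover:
\begin{itemize}
\item[$(1)$] If $\alpha$ is irrational and its partial quotients are at most $N-2$, then $\theta_{(1,\alpha)}\in\cG(\Lambda_N)$.
\item[$(2)$] If $\alpha$ is rational, or has a partial quotient at least $2N$, then $\theta_{(1,\alpha)}\notin\cG(\Lambda_N)$.
\end{itemize}
\end{theorem}

The construction is geometric. On a surface tiled by squares, each rational direction gives a tame g-vector, whose band modules form one-parameter families. A maximal green sequence has to break every member of every such family. It can do so in a given direction as long as it twists around the corresponding cylinders by at most one full turn. When the cylinders are long, this leaves room to follow a continued fraction to any depth and to come back.

Several ingredients have precedents. Passing the band of a single annulus is the situation of affine type $A$ in \cite{BDP14,ApIg18}. The obstruction by infinite families in Proposition \ref{prop:trap} is in the spirit of the arguments of \cite{BHIT17}. The description of arcs on a torus by slopes and Farey neighbors is classical; see \cite{Re15} for its use in cluster theory. The integers attached to our Farey paths are the quiddity sequences of Conway and Coxeter \cite{CC73}.

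\section{Conventions}
Let $k$ be an algebraically closed field and $\Lambda=kQ/I$ a finite-dimensional algebra. Modules are finite-dimensional representations of $(Q,I)$. For a vertex $i$, the indecomposable projective $P_i$ satisfies $\Hom(P_i,X)\cong X_i$. The pairing of $K_0(\proj\Lambda)_\RR$ with modules is given by $\langle[P_i],X\rangle=\dim X_i$. The symbol $\perp$ refers to the vanishing of $\Hom$, and $\Fac M$ consists of the quotients of finite direct sums of copies of $M$. A \emph{$\tau$-tilting pair} means a support $\tau$-tilting pair in the sense of \cite{AIR14}.

\section{Preliminaries and background}
We collect here the published results that we use. They concern cones, chains of torsion classes, and algebras coming from surfaces.

For $\theta\in K_0(\proj\Lambda)_\RR$, let $\cT_\theta$ (respectively, $\oT_\theta$) consist of the modules all of whose non-zero quotients $X$ satisfy $\langle\theta,X\rangle>0$ (respectively, $\ge0$). Let $\cF_\theta$ (respectively, $\oF_\theta$) consist of the modules all of whose non-zero submodules $X$ satisfy $\langle\theta,X\rangle<0$ (respectively, $\le0$). Then $(\cT_\theta,\oF_\theta)$ and $(\oT_\theta,\cF_\theta)$ are torsion pairs. The category of $\theta$-semistable modules is $\cW_\theta=\oT_\theta\cap\oF_\theta$.

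If $P^{-1}\to P^0$ is a minimal projective presentation of $M$, then $g^M=[P^0]-[P^{-1}]$. Here $P^0$ is the projective cover of $M$, and the top of $P^{-1}$ is isomorphic to the socle of $\tau M$. By \cite{AR85},
\begin{equation}\label{eq:AR}
\langle g^M,X\rangle=\dim\Hom(M,X)-\dim\Hom(X,\tau M).
\end{equation}
A \emph{$\tau$-rigid pair} $(M,P)$ consists of a module $M$ and a projective module $P$ with $\Hom(M,\tau M)=0=\Hom(P,M)$. It is determined by its g-vector $g^M-[P]$ \cite{AIR14}, and we call such g-vectors \emph{rigid}. The cone of the pair is spanned by the g-vectors of its indecomposable summands. These cones form the \emph{g-vector fan}. The open cones of $\tau$-tilting pairs are the \emph{chambers}.

\begin{proposition}[{\cite[Proposition 3.11]{As21}, \cite{Yu18,BST19}}]\label{prop:cone}
If $\theta$ lies in the open cone of a $\tau$-rigid pair $(M,P)$, then
\[
\cT_\theta=\Fac M,\qquad \oT_\theta={}^\perp(\tau M)\cap P^\perp,\qquad \cW_\theta={}^\perp(\tau M)\cap P^\perp\cap M^\perp .
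\]
If the pair is $\tau$-tilting, then $\cW_\theta=0$ and $\cT_\theta=\oT_\theta$.
\end{proposition}

\begin{proposition}[{\cite{Ja15,DIRRT23,DIJ19}}]\label{prop:red}
Let $g$ be the g-vector of a $\tau$-rigid pair $(M,P)$. Then $\cW_g$ is equivalent to the module category of a finite-dimensional algebra. The interval $[\cT_g,\oT_g]$ of torsion classes is isomorphic to the poset of torsion classes of $\cW_g$. It is finite if and only if $(M,P)$ has only finitely many completions to a $\tau$-tilting pair, up to multiplicities of summands.
\end{proposition}

We say that a rigid g-vector $g$ is \emph{of finite type} if this interval is finite. This property depends only on the category $\cW_g$.

A \emph{maximal green sequence} of $\Lambda$, of length $\ell$, is a chain of torsion classes
\[
0=\cU_0\subsetneq\cU_1\subsetneq\dots\subsetneq\cU_\ell=\mod\Lambda
\]
that cannot be refined.

\begin{proposition}[{\cite{AIR14,DIJ19,DIRRT23}}]\label{prop:mgs}
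For a maximal green sequence, the following statements hold.
\begin{itemize}
\item[$(1)$] Each $\cU_j$ equals $\Fac M$ for a unique basic $\tau$-tilting pair $(M,P)$, and the indecomposable summands of $M$ are the indecomposable $\operatorname{Ext}$-projective objects of $\cU_j$. Consecutive pairs differ in exactly one indecomposable summand.
\item[$(2)$] Each category $\cU_{j+1}\cap\cU_j^\perp$ contains exactly one brick, up to isomorphism.
\end{itemize}
\end{proposition}

The chambers \emph{visited} by the sequence are those of the pairs in $(1)$. As in the introduction, $\cG(\Lambda)$ is the closure of the union of all visited chambers.

\begin{proposition}\label{prop:surf}
Let $T$ be a triangulation of a marked surface without punctures, and let $Q$ be its quiver. Let $\Lambda$ be the quotient of $kQ$ by the paths of length two whose arrows come from the same triangle.
\begin{itemize}
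\item[$(1)$] $Q$ is of finite mutation type \cite{FST08}. The algebra $\Lambda$ is gentle \cite{ABCP10}, and hence tame.
\item[$(2)$] Arcs correspond bijectively to indecomposable $\tau$-rigid pairs. An arc $i\in T$ corresponds to $(0,P_i)$. Any other arc corresponds to the string module given by the sequence of arcs of $T$ that it crosses. Triangulations correspond to basic $\tau$-tilting pairs \cite{BZ11,ZZZ13}, \cite[Theorem 4.1]{AIR14}.
\item[$(3)$] The maximal green sequences of $Q$ are in length-preserving bijection with those of $\Lambda$ \cite{BY13,KD20}.
\end{itemize}
\end{proposition}

Replacing $Q$ by its opposite does not affect the lengths of maximal green sequences \cite{BDP14}. Thus the choice of orientation of the surface is immaterial.

A substring $E$ of a string $C$ is a \emph{factor} if every letter of $C$ adjacent to $E$ is an arrow pointing away from $E$. It is an \emph{image} if every such letter points toward $E$.

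\begin{proposition}\label{prop:string}
Over a gentle algebra, the following statements hold.
\begin{itemize}
\item[$(1)$] Suppose that a string $C$ can be extended at both ends by arrows pointing away from it. Then $\tau M(C)$ is the string module obtained by adding, at each end, this arrow followed by as many arrows pointing back toward $C$ as possible. Band modules are fixed by $\tau$ \cite{BR87}.
\item[$(2)$] If $\Hom(M(C'),M(C))\ne0$, then some factor of $C'$ is an image of $C$, up to inversion \cite{CB89}.
\item[$(3)$] Suppose that there is a non-zero non-invertible morphism between two band modules of multiplicity one. Then some finite factor of the periodic word of the source is an image of the periodic word of the target, up to inversion \cite{Kr91}.
\end{itemize}
\end{proposition}

\section{Cones and maximal green sequences}
This section contains two general statements. The first constructs maximal green sequences from chains of cones. The second describes open sets that no maximal green sequence can enter.

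\subsection{Chains of cones}
\begin{definition}
For rigid g-vectors $g$ and $g'$, we write $g'\preceq g$ if $\cT_{g'}\subseteq\oT_g$.
\end{definition}

Let $g$ and $g'$ belong to $(M,P)$ and $(M',P')$. By Proposition \ref{prop:cone}, the relation $g'\preceq g$ means that
\begin{equation}\label{eq:prec}
\Hom(M',\tau M)=0\quad\text{and}\quad\Hom(P,M')=0 .
\end{equation}
In particular, it can be checked on indecomposable summands. The two relations $g'\preceq g$ and $g\preceq g'$ hold together exactly when $(M\oplus M',P\oplus P')$ is $\tau$-rigid, that is, when $g+g'=g\oplus g'$. The relation $\preceq$ is not transitive.

\begin{proposition}\label{prop:chain}
Let $g_1,\dots,g_r$ be rigid g-vectors of finite type, belonging to pairs $(M_1,R_1),\dots,(M_r,R_r)$. Assume the following.
\begin{itemize}
\item[$(1)$] $g_{j'}\preceq g_j$ whenever $j'\le j+1$.
\item[$(2)$] $M_1=0$, $R_r=0$, and $M_r$ is projective.
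\end{itemize}
Then there is a maximal green sequence such that, for each $j$, all indecomposable summands of $M_j$ occur together in one of its $\tau$-tilting pairs. Its length is at least the number of non-isomorphic indecomposable summands of $M_1\oplus\dots\oplus M_r$.
\end{proposition}

\begin{proof}
For $j\le r$, let $\mathcal V_j$ be the smallest torsion class containing $M_1,\dots,M_j$. Put $\mathcal V_{r+1}=\mod\Lambda$. By $(2)$, we have $\mathcal V_1=0$ and $\oT_{g_r}=\mod\Lambda$. Together with $(1)$, this gives
\[
\cT_{g_j}\subseteq\mathcal V_j\subseteq\mathcal V_{j+1}\subseteq\oT_{g_j}\qquad(1\le j\le r).
\]
Since $g_j$ is of finite type, only finitely many torsion classes lie between $\mathcal V_j$ and $\mathcal V_{j+1}$. Hence the chain $\mathcal V_1\subseteq\dots\subseteq\mathcal V_{r+1}$ can be refined to a maximal green sequence, after repetitions are removed.

We have $M_j\in\mathcal V_j$ and $\Hom(\mathcal V_j,\tau M_j)=0$. So $M_j$ is $\operatorname{Ext}$-projective in $\mathcal V_j$, and its indecomposable summands occur in the pair of $\mathcal V_j$. The first pair of the sequence has zero module part, and each step introduces at most one indecomposable module. The bound on the length follows.
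\end{proof}

\subsection{Families of bricks}
Let $\cZ$ be an infinite set of pairwise non-isomorphic bricks with a common dimension vector. Let $V(\cZ)$ be the set of all $\theta\in K_0(\proj\Lambda)_\RR$ such that
\[
\langle\theta,Z'\rangle<0<\langle\theta,Z/Z'\rangle\qquad\text{for all } Z\in\cZ\text{ and }0\ne Z'\subsetneq Z .
\]
No condition is imposed on $\langle\theta,Z\rangle$.

\begin{proposition}\label{prop:trap}
The set $V(\cZ)$ is open and disjoint from $\cG(\Lambda)$.
\end{proposition}

\begin{proof}
Only finitely many dimension vectors occur in the inequalities, so $V(\cZ)$ is open. If it meets $\cG(\Lambda)$, then it contains a point $\theta$ of a visited chamber. Thus $\cT_\theta=\cU_j$ and $\cF_\theta=\cU_j^\perp$ for some maximal green sequence $(\cU_i)$. Let $Z\in\cZ$. Since $\cW_\theta=0$, we have $\langle\theta,Z\rangle\neq0$.

Suppose that $\langle\theta,Z\rangle<0$. Then $Z\in\cU_j^\perp$, and all proper quotients of $Z$ lie in $\cU_j$. Take the largest $i\ge j$ with $Z\in\cU_i^\perp$. The $\cU_{i+1}$-torsion submodule $Z'$ of $Z$ is non-zero, so $Z/Z'\in\cU_j\cap\cU_{i+1}^\perp=0$. Hence $Z\in\cU_{i+1}\cap\cU_i^\perp$.

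Suppose that $\langle\theta,Z\rangle>0$. Then $Z\in\cU_j$, and all proper submodules of $Z$ lie in $\cU_j^\perp$. Take the largest $i<j$ with $Z\notin\cU_i$. The $\cU_i$-torsion submodule of $Z$ is proper, and therefore zero. Again $Z\in\cU_{i+1}\cap\cU_i^\perp$.

By Proposition \ref{prop:mgs}(2), the set $\cZ$ is then finite, which is a contradiction.
\end{proof}

\section{Square-tiled surfaces and Farey paths}
We now introduce our surfaces. Straight segments on them give rigid g-vectors, and the relation $\preceq$ between these is governed by slopes. This will turn suitable paths in the Farey graph into maximal green sequences.

\subsection{The algebras}
Fix a subgroup $L\subseteq\ZZ^2$ of finite index. Let $\Gamma$ be the group of translations of $\RR^2$ by $L$. If $L\subseteq2\ZZ^2$, we also allow $\Gamma$ to be generated by these translations and the half-turn $z\mapsto-z$. Then $X=\RR^2/\Gamma$ is a torus or a sphere, respectively. Only points of $\ZZ^2$ can have non-trivial stabilizers. Their images are the \emph{vertices} of $X$.

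Cut every unit square along its diagonal of slope $-1$ into two \emph{tiles}. A tile has a vertical side $v$, a diagonal side $d$, and a horizontal side $h$. Cut off its right-angled corner, creating a fourth side $f$. In the resulting quadrilateral, draw the diagonal $e$ that separates $v,d$ from $h,f$; see Figure \ref{fig:tile}. This recipe is invariant under $\Gamma$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,2.4)--node[above right]{$d$}(2.4,0)--node[below]{$h$}(0.7,0);
\draw (0,2.4)--node[left]{$v$}(0,0.7)--node[above]{$e$}(2.4,0);
\draw[very thick] (0,0.7)--node[below left]{$f$}(0.7,0);
\foreach \p in {(0,2.4),(2.4,0),(0,0.7),(0.7,0)} \fill \p circle (1.5pt);
\node (v) at (4.6,2) {$v$};
\node (d) at (4.6,0.4) {$d$};
\node (e) at (6,1.2) {$e$};
\node (h) at (7.4,0.4) {$h$};
\node (f) at (7.4,2) {$f$};
\draw[->] (v)--(d);
\draw[->] (d)--(e);
\draw[->] (e)--(v);
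\draw[->] (e)--(h);
\draw[->,dashed] (h)--(f);
\draw[->,dashed] (f)--(e);
\end{tikzpicture}
\caption{A truncated tile and its arrows. The vertex $f$ and the dashed arrows are present only if the tile carries an ear.}\label{fig:tile}
\end{figure}

Glue the quadrilaterals along the sides $v,d,h$ as the tiles are glued in $X$. Finally, choose any set of tiles, possibly empty, and glue an extra triangle, called an \emph{ear}, to the side $f$ of each of them. We obtain a marked surface $S$ with a triangulation $T$.

Around a vertex of $X$, every second corner of a square has been cut off. Hence $S$ has no punctures, and it is homeomorphic to $X$ with a small open disc removed around each vertex. Let $Q$ and $\Lambda$ be the quiver and the algebra of $T$. Each tile contributes the arrows in Figure \ref{fig:tile}. Each vertex of $Q$ of type $v$, $d$ or $h$ belongs to two different tiles.

\subsection{Edges}
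An \emph{edge of direction} $w$, where $w\in\ZZ^2$ is primitive, is the image in $X$ of a segment $[z,z+w]$ with $z\in\ZZ^2$. Let $\cE_w$ be the set of these edges. Two edges \emph{cross} if they have lifts that meet transversally at a point interior to both. Edges of directions $w$ and $w'$ never cross if $|\det(w,w')|\le1$. The horizontal and vertical edges are the arcs of $T$ of types $h$ and $v$.

We call an edge $\gamma$ \emph{oblique} if its direction is $(x,y)$ with $x,y\ge1$. It passes through $x+y-1$ squares and crosses the diagonal of each. It starts and ends at corners that have been cut off. We regard $\gamma$ as an arc of $S$ by moving each endpoint to the common endpoint of $v$ and $e$ in that tile. The string of this arc starts and ends at vertices of type $d$. It is the concatenation of the pieces
\begin{equation}\label{eq:pieces}
d\leftarrow v\rightarrow d'\qquad\text{and}\qquad d\rightarrow e\rightarrow h\leftarrow e'\leftarrow d',
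\end{equation}
one for each vertical side and each horizontal side, respectively, that $\gamma$ crosses. There are $x-1$ pieces of the first kind and $y-1$ of the second. Let $M(\gamma)$ be the string module.

By Proposition \ref{prop:string}(1), the string of $\tau M(\gamma)$ is obtained by adding at each end
\begin{equation}\label{eq:tau}
d\rightarrow e,\qquad\text{or}\qquad d\rightarrow e\leftarrow f\quad\text{if the tile carries an ear}.
\end{equation}
The following lemma is immediate from \eqref{eq:pieces} and \eqref{eq:tau}.

\begin{lemma}\label{lem:support}
Let $\gamma$ be oblique, and let $\delta$ be a horizontal or vertical edge that does not cross $\gamma$. Then $\Hom(P_\delta,M(\gamma))=0$ and $\Hom(P_\delta,\tau M(\gamma))=0$.
\end{lemma}

\begin{lemma}\label{lem:slope}
Let $\gamma$ and $\gamma'$ be oblique edges with $\Hom(M(\gamma'),\tau M(\gamma))\neq0$. Then $\gamma$ and $\gamma'$ cross, and $\gamma'$ has strictly greater slope than $\gamma$.
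\end{lemma}

\begin{proof}
Let $C'$ and $C$ be the strings of $M(\gamma')$ and $\tau M(\gamma)$. By Proposition \ref{prop:string}(2), some string $E$ is both a factor of $C'$ and an image of $C$. Consider an end of $E$. Its vertex is not of type $f$, because $C'$ contains no such vertex. It is not of type $v$, because the next letter of $C$ would exist and point away from $E$. It is not of type $h$, because the next letter of $C'$ would exist and point toward $E$. Two cases remain.
\begin{itemize}
\item The vertex is of type $d$. The next letter of $C$ exists, so it is $d\leftarrow v$. The next letter of $C'$ is $d\to e$ or does not exist. Thus $\gamma$ leaves this square through a vertical side, whereas $\gamma'$ leaves through a horizontal side or ends.
\item The vertex is of type $e$. In $C'$ it lies in a piece $d\to e\to h$. Since $E$ is a factor, it contains the letter $d\to e$, and the next letter of $C'$ is $e\to h$. This cannot be the next letter of $C$. So this occurrence of $e$ in $C$ is one of those added in \eqref{eq:tau}. Thus $\gamma$ ends in this square, whereas $\gamma'$ leaves through a horizontal side.
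\end{itemize}

In particular, $E$ contains a vertex of type $d$. The vertices of type $d$ in $E$ determine a chain of squares through which both edges pass. Lift the chain to a staircase in $\RR^2$, with lower left corner $z$ and upper right corner $z+(p,q)$. By the two cases above, inside the staircase
\[
\begin{array}{lll}
\gamma' &\text{runs from } z+(s,0) &\text{to } z+(p-s',q),\\[2pt]
\gamma &\text{runs from } z+(0,t) &\text{to } z+(p,q-t'),
\end{array}
\]
where $s,s',t,t'\in[0,1)$, $s+t>0$ and $s'+t'>0$. The slopes satisfy
\[
\frac{q}{p-s-s'}>\frac{q-t-t'}{p}.
\]
The four endpoints are distinct, and those of $\gamma$ alternate with those of $\gamma'$ along the boundary of the staircase. Hence the two edges cross.
\end{proof}

\subsection{Cylinders}
Let $w$ be primitive. The lines of direction $w$ through the points of $\ZZ^2$ cut the plane into open strips. A half-turn in $\Gamma$ cannot preserve a strip, because its center lies in $\ZZ^2$. So the stabilizer of a strip is generated by the translation by $\ell(w)w$, where
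\[
\ell(w)=\text{the order of $w$ in }\ZZ^2/L .
\]
Therefore $\cE_w$ cuts $X$ into open cylinders of circumference $\ell(w)$, the \emph{$w$-cylinders}. If $|\det(w,w')|=1$, then each edge of direction $w'$ runs across one $w$-cylinder from side to side.

A \emph{net} is a set $U=\cE_w\cup C$, where $C$ consists of exactly one edge of direction $w'$ in each $w$-cylinder, for a fixed $w'$ with $|\det(w,w')|=1$. We only consider nets whose edges are oblique, horizontal or vertical.

\begin{lemma}\label{lem:net}
Let $U$ be a net. To each oblique $\gamma\in U$ assign the pair $(M(\gamma),0)$. To each horizontal or vertical $\delta\in U$ assign either $(0,P_\delta)$ or $(P_\delta,0)$. If the direct sum of these pairs is $\tau$-rigid, then its g-vector is of finite type.
\end{lemma}

\begin{proof}
First make the choice $(0,P_\delta)$ for every $\delta$. No two edges of $U$ cross, so the direct sum is $\tau$-rigid by Lemmas \ref{lem:support} and \ref{lem:slope}. It corresponds to the set $U$ of arcs of $S$. Every vertex of $X$ lies on $\cE_w$, and $X\setminus\bigcup U$ is a disjoint union of open parallelograms. Hence these arcs cut $S$ into discs without punctures, and only finitely many triangulations contain them. By Propositions \ref{prop:surf}(2) and \ref{prop:red}, the g-vector is of finite type.

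By Proposition \ref{prop:cone}, the semistable category of a direct sum is the intersection of those of its summands. Both $(0,P_\delta)$ and $(P_\delta,0)$ contribute $P_\delta^\perp$. So the semistable category does not depend on the choices.
\end{proof}

\subsection{Farey paths}
\begin{definition}
A \emph{Farey path} is a sequence $w_1=(1,0),w_2,\dots,w_m=(0,1)$ in $\ZZ_{\ge0}^2$, with $m\ge3$ and $\det(w_i,w_{i+1})=1$ for all $i$. Put $w_0=(0,-1)$ and $w_{m+1}=(-1,0)$. Define positive integers $a(w_i)$ by
\[
w_{i-1}+w_{i+1}=a(w_i)\,w_i\qquad(1\le i\le m).
\]
The path is \emph{admissible} if $a(w_i)\le\ell(w_i)$ for all $1\le i\le m$.
\end{definition}

The slopes of $w_1,\dots,w_m$ increase strictly. Inserting $w_i+w_{i+1}$ between $w_i$ and $w_{i+1}$ gives another Farey path. The new vector has $a=1$, the value of $a$ at each of its two neighbors increases by one, and all other values are unchanged.

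\begin{proposition}\label{prop:farey}
Let $w_1,\dots,w_m$ be an admissible Farey path with $m\ge4$. Then $\Lambda$ has a maximal green sequence of length at least $m-2$ with the following property. For each $2\le i\le m-1$, the modules $M(\gamma)$ with $\gamma\in\cE_{w_i}$ occur together in one of its $\tau$-tilting pairs.
\end{proposition}

\begin{proof}
\textbf{The nets.} Fix $1\le i\le m$ and a $w_i$-cylinder. In coordinates with respect to the basis $(w_i,w_{i+1})$, it is the quotient of $\RR\times(0,1)$ by the translation by $(\ell(w_i),0)$. The segment from $(0,0)$ to $(0,1)$ gives an edge $\gamma^+$ of direction $w_{i+1}$. The segment from $(0,1)$ to $(a(w_i),0)$ gives an edge $\gamma^-$ of direction $w_{i-1}$. Since $a(w_i)\le\ell(w_i)$, these two edges do not cross.

Make such a choice in every $w_i$-cylinder, and let $C_i^\pm$ be the set of the chosen edges $\gamma^\pm$. Then no edge of $C_i^-$ crosses an edge of $C_i^+$. Put $U_i^\pm=\cE_{w_i}\cup C_i^\pm$, and list these nets in the order
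\begin{equation}\label{eq:list}
U_1^-,\ U_1^+,\ U_2^-,\ U_2^+,\ \dots,\ U_m^-,\ U_m^+ .
\end{equation}
In the net $U_i^\pm$, give the edges of $\cE_{w_i}$ the \emph{index} $i$ and those of $C_i^\pm$ the index $i\pm1$. To an edge $\gamma$ of index $i$ assign the pair
\[
(0,P_\gamma)\ \text{ if } i\le1,\qquad (M(\gamma),0)\ \text{ if }2\le i\le m-1,\qquad (P_\gamma,0)\ \text{ if } i\ge m .
\]
Thus horizontal and vertical edges play one role at the beginning of the list and another at the end.

\smallskip
\textbf{The order.} Let $\gamma$, of index $i$, belong to the $j$-th net of \eqref{eq:list}. Let $\gamma'$, of index $i'$, belong to the $j'$-th net, where $j'\le j+1$. We claim that the pair $(M,P)$ of $\gamma$ and the pair $(M',P')$ of $\gamma'$ satisfy \eqref{eq:prec}.

This is clear if $i'\le1$, since then $M'=0$. It is also clear if $i\ge m$, since then $\tau M=0=P$. So assume that $i'\ge2$ and $i\le m-1$. If $i'\le i$, then both edges are oblique and the slope of $\gamma'$ is at most that of $\gamma$. The claim follows from Lemma \ref{lem:slope}.

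Now let $i'>i$, and let the $j$-th net be $U_c^-$ or $U_c^+$. All indices in the first $j+1$ nets are at most $c+1$. Moreover, the index $c+1$ occurs in the nets up to $U_c^+$ only on $C_c^+$. So there are two possibilities:
\begin{itemize}
\item $i'=i+1$, or
\item the $j$-th net is $U_c^-$, with $\gamma\in C_c^-$ and $\gamma'\in C_c^+$.
\end{itemize}
In both cases $\gamma$ and $\gamma'$ do not cross, and $i'-i\le2$. Since $m\ge4$, we cannot have both $i\le1$ and $i'\ge m$. Hence at least one of the two edges is oblique. If both are oblique, apply Lemma \ref{lem:slope}. If $i\le1$, we need $\Hom(P_\gamma,M(\gamma'))=0$. If $i'\ge m$, we need $\Hom(P_{\gamma'},\tau M(\gamma))=0$. Both follow from Lemma \ref{lem:support}. This proves the claim.

\smallskip
\textbf{The sequence.} Taking $j'=j$, we see that the direct sum of the pairs in the $j$-th net is $\tau$-rigid. Its g-vector $g_j$ is of finite type by Lemma \ref{lem:net}. The claim shows that $g_{j'}\preceq g_j$ for $j'\le j+1$. The first net has indices $0$ and $1$, and the last has indices $m$ and $m+1$. So Proposition \ref{prop:chain} applies. Oblique edges of different directions give non-isomorphic modules, by the count of pieces in \eqref{eq:pieces}. Hence the length is at least $m-2$.
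\end{proof}

\section{Main results}
We first exhibit admissible Farey paths of unbounded length on a sphere, which settles Problem \ref{prob}. We then transport this example to other surfaces. Finally, we study the accumulation points of maximal green sequences on tori.

\subsection{Surfaces with infinitely many maximal green sequences}
\begin{theorem}\label{thm:A}
Let $L=4\ZZ\times2\ZZ$, and let $\Gamma$ be generated by $L$ and the half-turn $z\mapsto-z$. For every choice of ears, $Q$ and $\Lambda$ have maximal green sequences of unbounded length. Without ears, $S$ is a sphere with six boundary components and eight marked points, and $Q$ has $20$ vertices.
\end{theorem}

\begin{proof}
The sphere $X$ consists of four squares. Its six vertices are the images of the points $(x,y)$ with $x\in\{0,1,2\}$ and $y\in\{0,1\}$. Without ears, each of the eight tiles contributes one boundary segment. There are four arcs of each of the types $v,d,h$, and eight of type $e$.

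Call a primitive vector $w=(x,y)$ \emph{odd} or \emph{even} according to the parity of $x$. Then $\ell(w)=4$ for odd $w$, and $\ell(w)=2$ for even $w$. We construct admissible Farey paths that contain two adjacent odd vectors $u,u'$, in either order, with
\begin{equation}\label{eq:inv}
a(u)\le3\quad\text{and}\quad a(u')=1 .
\end{equation}
The path $(1,0),(1,1),(0,1)$ has $a=1$ throughout. It qualifies with $u=(1,0)$ and $u'=(1,1)$.

Given such a path, insert the even vector $r=u+u'$ between $u$ and $u'$. Then insert the odd vector $u''=r+u'$ between $r$ and $u'$. In the new path,
\[
a(u)\le4,\qquad a(r)=2,\qquad a(u'')=1,\qquad a(u')=3,
\]
and the other values are unchanged. So the new path is admissible, and the adjacent odd vectors $u',u''$ satisfy \eqref{eq:inv}. By induction, there are admissible paths with $m$ arbitrarily large. Propositions \ref{prop:farey} and \ref{prop:surf}(3) complete the proof.
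\end{proof}

For instance, two steps of the construction give the following path.
\[
\begin{array}{c|ccccccc}
w&(1,0)&(2,1)&(3,2)&(7,5)&(4,3)&(1,1)&(0,1)\\ \hline
a(w)&2&2&3&1&2&4&1\\
\ell(w)&4&2&4&4&2&4&2
\end{array}
\]
The slopes of the inserted vectors converge to $1/\sqrt2$.

\begin{theorem}\label{thm:B}
Let $g\ge0$, $b\ge1$ and $p\ge0$ satisfy $g+b\ge6$. Then some marked surface of genus $g$, with $b$ boundary components and $p$ punctures, has a triangulation whose quiver admits maximal green sequences of unbounded length.
\end{theorem}

\begin{proof}
We use two known results.
\begin{itemize}
\item The quiver of a triangulated surface with non-empty boundary has a maximal green sequence \cite{Mi17}.
\item Suppose that a quiver is obtained from $Q\sqcup Q'$ by adding arrows from $Q$ to $Q'$, at most one between any two vertices. Then concatenating maximal green sequences of $Q$ and $Q'$, in the appropriate order, gives a maximal green sequence of the new quiver \cite[Theorem 3.12]{GM17}.
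\end{itemize}

Take $S$ and $Q$ from Theorem \ref{thm:A}, with an ear on every tile. Each of the six boundary components then has an ear. Put
\[
c=\max\{1,7-b\},\qquad g'=g-c+1,\qquad b'=b+c-6 .
\]
Then $1\le c\le6$, $g'\ge0$ and $b'\ge1$. Let $S'$ be a triangulated surface of genus $g'$, with $b'$ boundary components and $p$ punctures. We choose it so that one boundary component contains $c$ pairwise disjoint boundary segments.

Choose $c$ ears of $S$ on different boundary components. In each of them, let $f'$ be the boundary side that would receive an arrow from $f$ if it were an arc. Glue these $c$ sides to the $c$ segments of $S'$, respecting orientations. The other boundary side of each ear is left free, so no puncture is created.

The first gluing is a boundary connected sum. Each further gluing joins two different boundary components of a connected surface. So the resulting surface has genus $g'+c-1=g$, has $b'+6-c=b$ boundary components, and has $p$ punctures.

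Let $Q'$ be the quiver of $S'$ with the $c$ chosen ears attached; its vertices include the arcs $f'$. The quiver of the glued surface is $Q\sqcup Q'$ together with the $c$ arrows $f\to f'$. Now Theorem \ref{thm:A} and the two results above apply.
\end{proof}

\subsection{Accumulation outside the g-vector fan}
Let $\Lambda_N$ be the algebra of the torus with $\Gamma=L=N\ZZ^2$, without ears. Then $\ell(w)=N$ for every primitive $w$. Let $\mathbf v,\mathbf d,\mathbf h,\mathbf e$ be the sums of the classes $[P_i]$ over all vertices $i$ of types $v,d,h,e$, respectively. For $w=(x,y)\in\RR^2$, put
\[
\theta_w=x\,\mathbf v+(y-x)\,\mathbf d-y\,\mathbf h .
\]

Let $w\in\ZZ_{\ge0}^2$ be primitive. The middle line of a $w$-cylinder defines a band, built from the pieces \eqref{eq:pieces}. It has $Nx$ vertices of type $v$, $N(x+y)$ of type $d$, and $Ny$ of type $h$. Let $\cZ_w$ be the set of the band modules of multiplicity one for one fixed $w$-cylinder. It is infinite, being indexed by $k^\times$.

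\begin{lemma}\label{lem:theta}
Let $w=(x,y)\in\ZZ_{\ge0}^2$ be primitive.
\begin{itemize}
\item[$(1)$] If $x,y\ge1$, then $\sum_{\gamma\in\cE_w}g^{M(\gamma)}=\theta_w+\eta$, where $\eta=-\mathbf v+\mathbf d+\mathbf h-\mathbf e$.
\item[$(2)$] Each $Z\in\cZ_w$ is a brick, and for all $0\ne Z'\subsetneq Z$ we have
\[
\langle\theta_w,Z/Z'\rangle\ge1\quad\text{and}\quad\langle\theta_w,Z'\rangle\le-1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ We read $g^{M(\gamma)}$ from the top of $M(\gamma)$ and the socle of $\tau M(\gamma)$. Each occurrence of $v$ contributes $+1$, and each occurrence of $h$ contributes $-1$. Each of the two added vertices $e$ contributes $-1$. Each occurrence of $d$ contributes $1$ minus the number of its neighbors of type $v$. The set $\cE_w$ consists of the $N^2$ translates of a single edge. Therefore the sum is
\[
(x-1)\,\mathbf v+\bigl((x+y-1)-2(x-1)\bigr)\,\mathbf d-(y-1)\,\mathbf h-\mathbf e=\theta_w+\eta .
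\]

$(2)$ Choose a band module of multiplicity one for each $w$-cylinder, say $Z_1=Z,Z_2,\dots,Z_N$. The same count as in $(1)$ gives $\sum_ig^{Z_i}=\theta_w$.

Every non-zero morphism $Z\to Z_i$ is an isomorphism. Otherwise, Proposition \ref{prop:string}(3) gives a finite common substring. The proof of Lemma \ref{lem:slope}, in which only the first case can now occur, then shows that two middle lines have different slopes. But they are parallel.

So $Z$ is a brick, and $\Hom(Z/Z',Z_i)=0$ for all $i$. Since $\tau Z_i\cong Z_i$, formula \eqref{eq:AR} gives
\[
\langle\theta_w,Z/Z'\rangle=\sum_i\dim\Hom(Z_i,Z/Z')\ge1 .
\]
Finally, $\langle\theta_w,Z\rangle=N\bigl(x^2+(y-x)(x+y)-y^2\bigr)=0$, which gives the second inequality.
\end{proof}

\begin{theorem}\label{thm:C}
Let $0<\alpha<1$. The vector $\theta_{(1,\alpha)}$ lies outside the g-vector fan of $\Lambda_N$. Moreover:
\begin{itemize}
\item[$(1)$] If $\alpha$ is irrational and its partial quotients are at most $N-2$, then $\theta_{(1,\alpha)}\in\cG(\Lambda_N)$.
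\item[$(2)$] If $\alpha$ is rational, or has a partial quotient at least $2N$, then $\theta_{(1,\alpha)}\notin\cG(\Lambda_N)$.
\end{itemize}
Hence $\theta_{(1,\alpha)}\in\cG(\Lambda_N)$ for some $N$ if and only if $\alpha$ is badly approximable. For $N\ge4$, the set $\cG(\Lambda_N)$ contains uncountably many rays outside the g-vector fan.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:theta}(2), the category $\cW_{\theta_w}$ has infinitely many simple objects for every primitive $w\in\ZZ^2_{\ge0}$. By Propositions \ref{prop:cone} and \ref{prop:red}, no such $\theta_w$ lies in the fan. A cone of the fan meets the rational plane $\{\theta_w\mid w\in\RR^2\}$ in a rational polyhedral cone. If this intersection contained $\theta_{(1,\alpha)}$ with $\alpha$ irrational, then it would contain $\theta_{(1,\beta)}$ for all nearby rational $\beta$. This proves the first assertion.

$(1)$ Start from the two vectors $(1,0),(0,1)$. Repeatedly insert the sum of the two adjacent vectors whose cone contains $(1,\alpha)$. At each step, the new vector replaces one member of this adjacent pair. The lengths of the maximal runs of replacements on the same side are the partial quotients of $\alpha$.

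A vector enters with $a=1$, and its value increases by one at each later step for which it belongs to the pair. It belongs to the pair during at most one run of replacements on the other side, followed by the step at which it is itself replaced. So its value never exceeds $1+(N-2)+1=N$. The same bound holds for the two initial vectors, which start from the value $0$. Thus all the resulting Farey paths are admissible.

Let $w=(x,y)$ be one of the inserted vectors. By Proposition \ref{prop:farey} and Lemma \ref{lem:theta}(1), the vector $\theta_w+\eta$ lies in the closure of a visited chamber. Along the sequence of inserted vectors, $x\to\infty$ and $y/x\to\alpha$. Hence $(\theta_w+\eta)/x$ converges to $\theta_{(1,\alpha)}$.

$(2)$ We claim that there is a primitive $w=(x,y)\in\ZZ^2_{\ge0}$, with $x\ge1$, such that
\begin{equation}\label{eq:dioph}
N(x+y)\,|x\alpha-y|<1 .
\end{equation}
If $\alpha$ is rational, take $y/x=\alpha$. Otherwise, let $y/x$ be the convergent that precedes a partial quotient $c\ge2N$. Then $|x\alpha-y|<1/(cx)$ and $y\le x$, which gives \eqref{eq:dioph}.

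We have $x\theta_{(1,\alpha)}-\theta_w=(x\alpha-y)(\mathbf d-\mathbf h)$. If $Y$ is a submodule or a quotient of some $Z\in\cZ_w$, then both $\langle\mathbf d,Y\rangle$ and $\langle\mathbf h,Y\rangle$ lie between $0$ and $N(x+y)$. So \eqref{eq:dioph} implies that
\[
\bigl|\langle x\theta_{(1,\alpha)},Y\rangle-\langle\theta_w,Y\rangle\bigr|<1 .
\]
By Lemma \ref{lem:theta}(2), it follows that $\theta_{(1,\alpha)}\in V(\cZ_w)$. Now Proposition \ref{prop:trap} applies.

The last two assertions follow, because the badly approximable numbers are the irrational numbers with bounded partial quotients, and uncountably many of them have all partial quotients in $\{1,2\}$.
\end{proof}

\begin{remark}
Among surfaces with boundary and without punctures, discs and annuli have finitely many maximal green sequences for every triangulation \cite{BDP14,BHIT17}. Theorem \ref{thm:B} leaves thirteen other topological types undecided, namely the remaining ones with $g+b\le5$. It also makes no claim about closed surfaces, or about every marking and triangulation of a given surface.
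\end{remark}

\end{document}
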